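\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\bd}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tB}{\widetilde B}
\newcommand{\hR}{\widehat R}
\newcommand{\cov}{\operatorname{Cov}}

\title{The exact range of dimensions for uniform CUSUM tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

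\begin{abstract}
Take $d$ CUSUM statistics, each studentized by a lag-window estimate of the long-run variance. The data are $n$ observations of a time series with $p>2$ moments and physical dependence coefficients of order $k^{-\ad}$, $\ad>1$. We determine how fast $d$ may grow if the largest statistic is to have the Gumbel limit found by Jirak (2015). Among polynomially growing dimensions, the limit holds for all such series if and only if
\[
d=o\Bigl(\min\bigl\{n^{p/2-1}(\log n)^{p/2},\ n^{(\ad-1)p}(\log n)^{p}\bigr\}\Bigr).
\]
The threshold does not depend on the bandwidth or the lag window. The coordinates need only satisfy a Berman-type condition. With no spatial condition, the rejection probability is asymptotically that of the limiting Brownian bridges, and the Gumbel critical values are conservative.
\end{abstract}

\section{Introduction}

A large panel of time series is often screened for structural breaks by running one test per series, with a critical value that is valid for all of them at once. For observations $\mathbf X_k=(X_{k,1},\dots,X_{k,d})^\top$, $1\le k\le n$, a standard choice is
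\begin{equation}\label{stat}
T_d=\max_{1\le h\le d}B_{n,h},\qquad
B_{n,h}=\frac1{\widehat\sigma_h\sqrt n}\max_{1\le k\le n}\Bigl|\sum_{j\le k}X_{j,h}-\frac kn\sum_{j\le n}X_{j,h}\Bigr|,
\end{equation}
where $\widehat\sigma_h^2$ estimates the long-run variance with a bandwidth $b_n\asymp n^{\bd}$, $0<\bd<1$. Jirak \cite[Theorem 2.5]{J15} proved that $T_d$ has a Gumbel limit when the means are constant. He assumed $p>4$ moments, physical dependence coefficients of order $k^{-\ad}$ with $\ad>5/2$, spatial correlations of order $(\log|i-j|)^{-2-\delta}$, and
\begin{equation}\label{old}
d\asymp n^{\dd},\qquad \dd<\min\{p/2-2,\ (1-\bd)p/2-1-\bd\}.
\end{equation}

Wang and Feng \cite{WF} weakened the spatial condition. They kept $p>4$ and $\ad>5/2$, and required $\dd<\min\{p/2-2,(1-\bd)p/2-1\}$. A sequential version is studied in \cite{GSHD}. Wang, Zhou, Liu and Feng \cite{WZLF} allow much larger dimensions, but for sub-Gaussian data whose dependence decays at a stretched exponential rate.

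More is known for sample means with known variances. Zhang and Wu \cite{ZW} proved a Gaussian approximation for $p\ge4$, under a condition on tail sums of the dependence coefficients. For coordinatewise bounds as above, it requires $d=o(n^{p/2-1}(\log n)^{-3p/2})$ if $\ad>3/2-1/p$, and $d=o(n^{(\ad-1)p}(\log n)^{-p/2})$ if $\ad<3/2-1/p$. They showed the first bound to be optimal up to logarithms; see also \cite{KP} for independent data. Moderate deviations for studentized sums of one series are treated in \cite{CSWX,J26}, with block-based variance estimates and much faster decay of dependence.

We find the exact range of dimensions for the statistic \eqref{stat} itself, for all $p>2$, $\ad>1$ and $0<\bd<1$. It is $d=o(D_n)$, where
\begin{equation}\label{Dn}
D_n=\min\bigl\{n^{p/2-1}(\log n)^{p/2},\ n^{(\ad-1)p}(\log n)^{p}\bigr\}.
\end{equation}
The two powers of $n$ are those of \cite{ZW}. We show that they remain attainable for the studentized CUSUM maximum and for $2<p<4$, we identify the logarithmic factors, and we prove necessity in both regimes. For example, if $p=8$, $\ad>5/2$ and $\bd=1/2$, then \eqref{old} asks for $\dd<1/2$, while the true range is $d=o(n^3\log^4n)$.

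Two features of the proof should be mentioned. It does not use uniform consistency of the $\widehat\sigma_h$. Instead, we show that outside a negligible event each series has at most one ``burst'', and that a burst is very unlikely to decrease $\widehat\sigma_h$ appreciably. Moreover, a burst whose length is comparable to $n$ may be correlated with the Gaussian part of the statistic. We control this interaction by causality and the maximal ergodic inequality.

Section \ref{sec2} states the results. Section \ref{sec3} gives the examples that establish sharpness, and Section \ref{sec4} contains the remaining proofs.

\section{Methodology and main results}\label{sec2}

We write $\ell=\log n$, $\|\cdot\|_q$ for the $L^q$-norm, and $\lesssim$, $\asymp$ for one- and two-sided bounds up to constants. Constants $C,c>0$ may change from line to line and never depend on $n$ or on the coordinate $h$.

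Let $(\eps_k)_{k\in\mathbb Z}$ be i.i.d.\ with values in an arbitrary measurable space. Under the null hypothesis $\mathcal H_0$ of constant means,
\[
X_{k,h}=g_h(\eps_k,\eps_{k-1},\dots)\in L^p,\qquad 1\le h\le d=d_n,
\]
where the functions $g_h$ may depend on $n$. For a function $F$ of the innovations, let $F^{(j)}$ be obtained by replacing $\eps_j$ with an independent copy, and put $\Delta_j(F)=\|F-F^{(j)}\|_p$. The physical dependence coefficients \cite{Wu} are $a_k(p)=\max_h\Delta_0(X_{k,h})$. Set
\[
\gamma_{i,j}=\sum_{k\in\mathbb Z}\cov(X_{0,i},X_{k,j}),\qquad \sigma_h^2=\gamma_{h,h},\qquad \rho_{i,j}=\frac{\gamma_{i,j}}{\sigma_i\sigma_j}.
\]

\begin{ass}[Temporal assumptions]\label{assT}
For some $p>2$, uniformly in $n$:
\begin{itemize}
\item[(T1)] $a_k(p)\lesssim(k+1)^{-\ad}$ for $k\ge0$, with $\ad>1$;
\item[(T2)] $\min_h\sigma_h\ge\sigma^->0$.
\end{itemize}
\end{ass}

Expanding in martingale differences gives
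\begin{equation}\label{covdecay}
|\cov(X_{0,i},X_{k,j})|\le\sum_{l\ge0}a_l(p)a_{l+|k|}(p)\lesssim(|k|+1)^{-\ad},
\end{equation}
so the $\gamma_{i,j}$ are well defined and bounded.

Fix an integer bandwidth $b=b_n\asymp n^{\bd}$, $0<\bd<1$, and an even function $\omega$ on $[-1,1]$ with $|\omega(t)-1|\le C|t|$. This includes the plain window $\omega=1$ used in \cite{J15}, and Bartlett's window. For $z,z'\in\mathbb R^n$ put
\[
Q(z,z')=\frac1n\sum_{i,j=1}^n w_{i-j}z_iz'_j,\qquad w_k=\omega(k/b)\frac n{n-|k|}\ind(|k|\le b),\qquad Q(z)=Q(z,z).
\]
The usual lag-window estimate is $\widehat\sigma_h^2=Q\bigl((X_{k,h}-\overline X_h)_{k\le n}\bigr)$, where $\overline X_h$ is the sample mean. We set $B_{n,h}=\infty$ if $\widehat\sigma_h^2\le0$.

Let $\beta_1,\dots,\beta_d$ be jointly Gaussian Brownian bridges with $\cov(\beta_i(s),\beta_j(t))=\rho_{i,j}(s\wedge t-st)$, and let $\B_h=\sup_t|\beta_h(t)|$. For $x\in\mathbb R$ put
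\[
u=u_d(x)=f_d+x/e_d,\qquad e_d=2\sqrt{2\log(2d)},\qquad f_d=e_d/4.
\]
Kolmogorov's formula gives
\begin{equation}\label{kolm}
P(\B_h>v)\sim2e^{-2v^2}\quad(v\to\infty),\qquad\text{hence}\qquad d\,P(\B_h>u)\to e^{-x}.
\end{equation}

\begin{ass}[Spatial assumption]\label{assS}
There are sets $\mathcal I_d\subset\{1,\dots,d\}$ with $|\mathcal I_d|/d\to1$ such that
\begin{equation}\label{berman}
(\log d)\sum_{i,j\in\mathcal I_d,\ i\ne j}|\rho_{i,j}|\,d^{-2/(1+|\rho_{i,j}|)}\to0.
\end{equation}
\end{ass}

\begin{rem}
Suppose that $|\rho_{i,j}|\le\rho^+<1$ for $i\ne j$, and let $\delta_d\to0$ and $0<\theta<(1-\rho^+)/(1+\rho^+)$. Suppose also that each $i\in\mathcal I_d$ has at most $d^\theta$ indices $j$ with $|\rho_{i,j}|>\delta_d/\log d$. Then the left side of \eqref{berman} is at most $d^{\theta-(1-\rho^+)/(1+\rho^+)}\log d+\delta_de^{2\delta_d}$, which tends to zero. This covers the condition of \cite{WF}, which allows $d^{o(1)}$ such indices. It also covers Berman's condition \cite{Ber}, $\rho_{i,j}=o(1/\log|i-j|)$, and hence (S2)--(S3) of \cite{J15}. There (S2) has to be read with $|\rho_{i,j}|$, since otherwise it would permit $X_{k,2h}=-X_{k,2h-1}$.
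\end{rem}

Our main result is the following.

\begin{teo}\label{main}
Let $p>2$, $\ad>1$ and $d=d_n\to\infty$, and let $D_n$ be as in \eqref{Dn}.
\begin{itemize}
\item[(i)] If $d=o(D_n)$, then $\mathcal H_0$ and Assumptions \ref{assT} and \ref{assS} imply
\begin{equation}\label{gumbel}
\lim_{n\to\infty}P\bigl(T_d\le u_d(x)\bigr)=\exp(-e^{-x}),\qquad x\in\mathbb R.
\end{equation}
\item[(ii)] If $\log d=O(\log n)$ and $d/D_n\not\to0$, there is an array with independent coordinates, and with $g_h$ not depending on $n$, which satisfies $\mathcal H_0$ and Assumptions \ref{assT} and \ref{assS} and for which
\[
\limsup_{n\to\infty}P(T_d>2f_d)>0.
\]
In particular \eqref{gumbel} fails. If $d/D_n$ is unbounded, the upper limit equals one.
\end{itemize}
\end{teo}

For large $n$, the minimum in \eqref{Dn} is the first term if $\ad\ge3/2-1/p$, and the second otherwise.

\begin{rem}
The restrictions on $\ad$ and $p$ cannot be dropped. For $\ad\le1$, (T1) does not imply $\sigma_h<\infty$. For $p=2$, Assumption \ref{assT} admits i.i.d.\ variables equal to $\pm n$ with probability $1/(2n^2)$ each, and to zero otherwise. Such a sample vanishes identically with probability tending to one.
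\end{rem}

Part (i) is deduced from a statement that has no spatial hypothesis.

\begin{teo}\label{univ}
Assume $\mathcal H_0$ and Assumption \ref{assT}, and let $d\to\infty$ with $d=o(D_n)$. Then, for every $x\in\mathbb R$,
\begin{equation}\label{approx}
P\bigl(T_d\le u_d(x)\bigr)-P\Bigl(\max_{h\le d}\B_h\le u_d(x)\Bigr)\to0,
\end{equation}
and $\liminf_nP(T_d\le u_d(x))\ge\exp(-e^{-x})$.
\end{teo}

Thus $T_d$ has the Gumbel limit exactly when $\max_h\B_h$ does. Assumption \ref{assS} is a sufficient condition for this. We do not claim that it is necessary, but Example \ref{equi} shows that boundedness in \eqref{berman} is not enough. The last assertion of Theorem \ref{univ} improves the bound $1-e^{-x}$ of \cite[Theorem 2.8]{J15}. The Gumbel critical values therefore control the level without any correction.

\section{Examples}\label{sec3}

The first two examples prove Theorem \ref{main}(ii). Since $\log d=O(\ell)$, there is a constant $\Lambda$ with $f_d\le\Lambda\sqrt\ell$. For $z\in\mathbb R^n$ write
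\[
\mathcal C(z)=\max_{k\le n}\Bigl|\sum_{j\le k}z_j-\frac kn\sum_{j\le n}z_j\Bigr|,\qquad z^\circ=(z_k-\bar z)_{k\le n}.
\]
In both examples one coordinate is $X_k=G_k+z_k$, where the $G_k$ are i.i.d.\ standard normal and independent of the stationary sequence $z$. Thus $\sigma\ge1$. We find an event $E\in\sigma(z)$ with $P(E)\gtrsim1/D_n$ on which, uniformly,
\begin{equation}\label{need}
\mathcal C(z)\ge3\Lambda\sqrt{n\ell},\qquad Q(z^\circ)\to0,\qquad \frac1{n^2}\sum_{i\le n}\Bigl(\sum_{j\le n}w_{i-j}z_j^\circ\Bigr)^2\to0.
\end{equation}
The last quantity bounds the conditional variance of the centered variable $Q(G^\circ,z^\circ)$. Also $Q(G^\circ)\to1$ in probability and $\mathcal C(G)=O_P(\sqrt n)$. So, given $E$, we have $\widehat\sigma^2\to1$ in probability, and the statistic $B_n$ of this coordinate satisfies
\begin{equation}\label{lower}
P(B_n>2f_d)\gtrsim1/D_n.
\end{equation}

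\begin{ex}[A short burst, $\ad\ge3/2-1/p$]\label{short}
Let $t=3\Lambda\sqrt{n\ell}$ and $z_k=t(Y_k-Y_{k-1})$, with $Y_k$ i.i.d.\ Bernoulli of mean $t^{-p}$. Then $a_0(p),a_1(p)\lesssim1$, and the other coefficients vanish. Let $E$ be the event that exactly one of $Y_0,\dots,Y_n$ equals one, and that its index lies in $[1,n-1]$. Then $P(E)\sim nt^{-p}\asymp1/D_n$.

On $E$ we have $z^\circ=z$, $\mathcal C(z)=t$ and $Q(z)=2t^2(w_0-w_1)/n=O(\ell/b)$. The last quantity in \eqref{need} is $O(b\ell/n)$. Hence \eqref{need} holds.
\end{ex}

\begin{ex}[A long burst, $\ad<3/2-1/p$]\label{long}
Let $m=\lfloor n/10\rfloor$, let the $Y_j$ be i.i.d.\ standard normal, and put
\[
U_s=m^{-1/2}\sum_{s-m<j\le s}Y_j,\qquad U_k^*=\max_{k-m<s\le k}U_s.
\]
Choose $t$ with $P(U_k^*>t)=1/D_n$. Let $\varphi$ equal $0$ on $(-\infty,t-\ell^{-1/2}]$, equal $1$ on $[t,\infty)$, and be linear in between. Define $z_k=6\Lambda\sqrt{n\ell}\,m^{-1}\varphi(U_k^*)$.

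We first check (T1). The variable $U_k^*$ depends on fewer than $2m$ of the $Y_j$. It increases by $2\ell^{-1/2}$ under a shift of these variables of Euclidean length at most $3\ell^{-1/2}$. By the Neyman--Pearson lemma, with $\Phi$ the normal distribution function,
\begin{equation}\label{shift}
P(U_k^*>t-2\ell^{-1/2})\le\Phi\bigl(\Phi^{-1}(1/D_n)+3\ell^{-1/2}\bigr)\lesssim1/D_n.
\end{equation}
Let $U',U''$ be obtained from $U_k^*$ by replacing $Y_j$ with independent copies $Y_j',Y_j''$. Then
\[
|\varphi(U_k^*)-\varphi(U')|\le\sqrt{\ell/m}\,|Y_j-Y_j'|\Bigl\{\ind(U''>t-2\ell^{-1/2})+\ind\bigl(|Y_j|+|Y_j'|+|Y_j''|>\sqrt{m/\ell}\bigr)\Bigr\}.
\]
Since $U''$ is independent of $(Y_j,Y_j')$, \eqref{shift} gives $\Delta_j(z_k)\lesssim(\ell/n)D_n^{-1/p}=n^{-\ad}$. Only lags below $2m$ occur, so (T1) holds.

Let $E=\{U_{3m}^*>t\}\cap\{z_k=0\text{ for }5m<k\le n\}$. The two events are independent, and the second has probability $1-O(1/D_n)$ by \eqref{shift}. So $P(E)\sim1/D_n$. On $E$, $\varphi(U_k^*)=1$ for $m$ consecutive indices in $(2m,4m)$. Evaluating the CUSUM at $5m$ gives $\mathcal C(z)\ge3\Lambda\sqrt{n\ell}$. As $|z_k|\lesssim\sqrt{\ell/n}$, the other two quantities in \eqref{need} are $O(b\ell/n)$.
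\end{ex}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $n_1<n_2<\cdots$ such that $d_{n_i}\ge2d_{n_{i-1}}$ and $d_{n_i}/D_{n_i}\to\limsup_nd_n/D_n$. For $d_{n_{i-1}}<h\le d_{n_i}$ use independent copies of the appropriate example, built for the sample size $n_i$. The constant in (T1) does not depend on $i$, and $\rho_{h,h'}=0$ for $h\ne h'$. By \eqref{lower}, $P(T_d>2f_d)\ge1-(1-c/D_n)^{d/2}$ along $n=n_i$.
\end{proof}

\begin{ex}[A weak common factor]\label{equi}
The following is the analogue of a phenomenon found by Mittal and Ylvisaker \cite{MY}. Let $\rho_{i,j}=\rho=\gamma/\log d$ for $i\ne j$, with $\gamma>0$. The left side of \eqref{berman} then tends to $\gamma e^{2\gamma}$. Write $\beta_h=\sqrt{1-\rho}\,\beta_h^*+\sqrt\rho\,\beta_0$ with independent bridges, and condition on $\beta_0$.

By Borell's inequality, crossing $\pm u$ outside a fixed neighbourhood of $t=1/2$ has probability $o(1/d)$, and so does crossing both levels. Since $\beta_0$ is continuous and $P(\sup\beta_h^*>v)=e^{-2v^2}$, we get
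\[
d\,P(\B_h>u\mid\beta_0)\to e^{-x-\gamma}\cosh(\sqrt{2\gamma}\,G),\qquad G=2\beta_0(1/2)\sim\mathcal N(0,1).
\]
So $P(\max_h\B_h\le u)\to\E\exp\{-e^{-x-\gamma}\cosh(\sqrt{2\gamma}\,G)\}$, which exceeds $\exp(-e^{-x})$ by Jensen's inequality. By Theorem \ref{univ}, \eqref{gumbel} fails for such arrays.
\end{ex}

\section{Proofs}\label{sec4}

We write $U\prec t$ if $\|U\|_q\le C_{q,\iota}n^\iota t$ for all $q<\infty$ and $\iota>0$. This relation is preserved by maxima of polynomially many variables and by sums of $O(\ell^2)$ terms. It implies $|U|\le n^\iota t$ \emph{with overwhelming probability} (w.o.p.), that is, outside an event of probability $O(n^{-q})$ for every $q$. For $z\in\mathbb R^n$ we put $|z|_1=\sum_{k\le n}|z_k|$.

\subsection{An inequality on rare events}

Let $F$ be a function of independent variables $\eps_j$, $j\in J$, and of a $\sigma$-field $\G$ independent of them. Revealing the $\eps_j$ one at a time, Burkholder's inequality gives
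\begin{equation}\label{burk}
\|F-\E[F\mid\G]\|_p\lesssim\Bigl(\sum_{j\in J}\Delta_j(F)^2\Bigr)^{1/2}.
\end{equation}
On a rare event the right side can be reduced, as in an $L^p$ logarithmic Sobolev inequality. We use the tensorization inequality of Lata{\l}a and Oleszkiewicz \cite{LO}, in a way similar to \cite{BBLM}. It states that for $1<r\le2$ and a nonnegative function $V\in L^r$ of the $\eps_j$,
\begin{equation}\label{tens}
\E V^r-(\E V)^r\le\sum_j\E\bigl[\E_jV^r-(\E_jV)^r\bigr],
\end{equation}
where $\E_j$ integrates over $\eps_j$ only. The countable case follows from the finite one by conditioning on the remaining variables and using reverse martingale convergence.

\begin{lem}\label{rare}
Let $0\le F\in L^p$, and let $A$ be an event with $P(A\mid\G)\le e^{-\lambda}$ a.s., where $\lambda\ge2$. Then
\[
\|F\ind_A\|_p\le C_p\Bigl\{\lambda^{-1/2}\|F\|_p+\lambda^{-1/2}\Bigl(\sum_{j\in J}\Delta_j(F)^2\Bigr)^{1/2}+\Bigl(\sum_{j\in J}\Delta_j(F)^p\Bigr)^{1/p}\Bigr\}.
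\]
\end{lem}

\begin{proof}
Suppose first that $\G$ is trivial. Put $Y=(F-e^{\lambda/(2p)}\|F\|_p)_+$. Then $P(Y>0)\le e^{-\lambda/2}$, $\Delta_j(Y)\le\Delta_j(F)$, and $\|F\ind_A\|_p\le e^{-\lambda/(2p)}\|F\|_p+\|Y\|_p$.

Take $r=1+2/\lambda$ and $V=Y^{p/r}$. By H\"older's inequality, $(\E V)^r\le P(Y>0)^{r-1}\E V^r\le e^{-1}\E Y^p$. By Jensen's inequality and symmetry, the $j$th term of \eqref{tens} is at most
\[
\E\bigl[\E_jV^r-\E_jV\,\E_jV^{r-1}\bigr]=\E\bigl[(V-V^{(j)})(V^{r-1}-(V^{(j)})^{r-1})\ind(Y>Y^{(j)})\bigr].
\]
If $Y^{(j)}\le Y/2$, the integrand is at most $Y^p\le2^p(Y-Y^{(j)})^p$. Otherwise it is at most $4p^2(r-1)Y^{p-2}(Y-Y^{(j)})^2$, because $1-t^\alpha\le2\alpha(1-t)$ for $1/2\le t\le1$ and $\alpha>0$. Hence
\[
(1-e^{-1})\|Y\|_p^p\le2^p\sum_j\Delta_j(F)^p+8p^2\lambda^{-1}\|Y\|_p^{p-2}\sum_j\Delta_j(F)^2,
\]
which proves the claim. For general $\G$, apply this conditionally, take $L^p$-norms, and use Minkowski's inequality in $L^{p/2}$.
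\end{proof}

\subsection{Truncation scale by scale}

From now on Assumption \ref{assT} holds, $d\to\infty$ and $d=o(D_n)$. Until Section \ref{final} we work with one coordinate and drop $h$ and $n$ from the notation. We may assume $\E X_k=0$. Put
\[
\dd^*=\min\{p/2-1,(\ad-1)p\},\qquad \chi=(3/2-\ad)p-1,\qquad \nu=\frac{\dd^*}{8p},\qquad y=n^{1/2-2\nu}.
\]
Then $m^{3/2-\ad}\le y$ for $1\le m\le n$. Let $M$ be the largest power of two not exceeding $\eta n$. The small constant $\eta=\eta(p,\ad)$ is fixed in the proof of Proposition \ref{onecoord}. Scales $m,m'$ are always powers of two.

We use dyadic approximation by finitely dependent sequences, as in \cite{WW,ZW}. Let $X_k^{[m]}=\E[X_k\mid\eps_{k-m+1},\dots,\eps_k]$ and $X_k^{[1/2]}=0$, and set
\[
\xi_k^m=X_k^{[m]}-X_k^{[m/2]},\qquad R_k^m=X_k-X_k^{[m]},\qquad
\varsigma_k^m=\E\bigl[|R_k^m|^p\mid\eps_{k-m+1},\dots,\eps_k\bigr]^{1/p}.
\]
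By \eqref{burk}, all three have $L^p$-norm $\lesssim m^{1/2-\ad}$. Put
\[
\hR_k^m=|R_k^m|\ind(|R_k^m|>n^\nu\varsigma_k^m),\qquad v_m=m^{3/2-\ad}\ell^{-1/2}+m^{1+1/p-\ad}.
\]
The event in $\hR_k^m$ has conditional probability at most $n^{-\nu p}$ given $\eps_{k-m+1},\dots,\eps_k$. Also $\Delta_j(R_k^m)\le a_{k-j}(p)$ for $j\le k-m$. So Lemma \ref{rare}, with $J=\{j\le k-m\}$, gives
\begin{equation}\label{Rhat}
|R_k^m|\le\hR_k^m+n^\nu\varsigma_k^m,\qquad\|\hR_k^m\|_p\lesssim v_m/m.
\end{equation}
This remains true for $m=1/2$ if we set $\hR_k^{1/2}=|X_k|$ and $\varsigma_k^{1/2}=0$.

A \emph{block of scale $m$} is an interval $I=(rm,(r+1)m]$, and we write $I^+=((r-1)m,(r+1)m]$. Unless stated otherwise, $1\le m\le M$ and $I$ meets $[1,n]$. Call $I$ \emph{bad} if
\[
A_I=\Bigl\{\sum_{k\in I}(|\xi_k^m|+\varsigma_k^m)>y\Bigr\}
\]
occurs. This event depends only on $(\eps_j)_{j\in I^+}$. By Markov's inequality, summing over all blocks of all scales,
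\begin{equation}\label{bad}
\sum_IP(A_I)\lesssim\sum_m\frac nm\Bigl(\frac{m^{3/2-\ad}}y\Bigr)^p\lesssim\ell\,n^{-\dd^*+2\nu p}\lesssim D_n^{-2/3}.
\end{equation}
Let $\Omega_0$ be the event that no block is bad. For $k\in I$ put $Y_k^m=\xi_k^m\ind(A_I^c)$, and define
\[
\tX_k^m=Y_k^m-\E Y_k^m,\qquad\tX=\sum_{m\le M}\tX^m,\qquad Z=X-\tX.
\]
Since $\E Y_k^m=-\E\xi_k^m\ind(A_I)$, the moment bound behind \eqref{bad} also gives $\sum_m|\E Y^m|_1\lesssim yD_n^{-2/3}\le y$.

\subsection{The truncated process}

Let $m_0$ be the largest power of two not exceeding $y$. Put $K=m_0^2$ and $N=\lfloor n/K\rfloor\asymp n^{4\nu}$, and define
\[
V_r=\frac1{\sigma\sqrt n}\sum_{(r-1)K+m_0<k\le rK}\ \sum_{m\le m_0}\tX_k^m,\qquad
\tB=\max_{0\le j\le N}\Bigl|\sum_{r\le j}V_r-\frac jN\sum_{r\le N}V_r\Bigr|.
\]
The variable $V_r$ depends only on the $\eps_j$ with $(r-1)K<j\le rK$. Hence the vectors $(V_{r,h})_{h\le d}$, $1\le r\le N$, are independent.

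\begin{lem}\label{tame}
\begin{itemize}
\item[(a)] Let $c_k$, $k\le n$, be bounded constants that vanish outside $J$ blocks of scale $m$. Then $\|\sum c_k\tX_k^m\|_q\le C_q(\sqrt J\,m^{3/2-\ad}+y)$ for $q\ge2$. If instead they vanish outside an interval of length $L$, then $\sum c_k\tX_k^m$ and $\sum c_k\tX_k$ are $\prec\sqrt L+y$.
\item[(b)] $Q(\tX)-\sigma^2\prec n^{-c}$.
\item[(c)] $V_r\prec N^{-1/2}$, \ $\cov(V_{r,i},V_{r,j})=N^{-1}(\rho_{i,j}+O(n^{-c}))$, \ and $\mathcal C(\tX)/(\sigma\sqrt n)-\tB\prec n^{-c}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The block sums are centered, $1$-dependent, bounded by $Cy$, and have $L^2$-norm $\lesssim m^{3/2-\ad}$. Apply Rosenthal's inequality to the odd and the even blocks. For an interval take $J\le L/m+2$ and use $m^{3/2-\ad}\le y$.

(b) We begin with the mean. Say that a centered sequence $U$ has scale $m$ if its values on each block $I$ of that scale depend only on $(\eps_j)_{j\in I^+}$. Here $m>M$ is allowed. Put $[U]=\sqrt m\sup_k\|U_k\|_2$. For an interval $L$, bounded constants $c_k$, and $U'$ of scale $m'\ge m$,
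\begin{equation}\label{L2}
\Bigl\|\sum_{k\in L}c_kU_k\Bigr\|_2\lesssim\sqrt{|L|}\,[U],\qquad|\E Q(U,U')|\lesssim[U][U'].
\end{equation}
The first bound follows from $1$-dependence of the blocks. It implies the second, because $U_i'$ and $U_j$ are independent for $|i-j|\ge2m'$.

Now $X=\sum_m\xi^m$ in $L^2$, and $[\xi^m]\lesssim m^{1-\ad}$. For $m\le M$, H\"older's inequality and \eqref{bad} give
\begin{equation}\label{trunc}
[\xi^m-\tX^m]\lesssim m^{1-\ad}\max_IP(A_I)^{1/2-1/p}\lesssim m^{1-\ad}n^{-c}.
\end{equation}
Thus $\E Q(\tX)=\E Q(X)+O(n^{-c})$. By \eqref{covdecay},
\[
\E Q(X)=\sum_{|k|\le b}\omega(k/b)\cov(X_0,X_k)=\sigma^2+O(n^{-c}).
\]

It remains to bound the fluctuation of $nQ(\tX^{m'},\tX^m)$ for $m\le m'$. Let $I_r$ be the blocks of scale $m'$. Split the double sum over $i\in I_r$, $j\in I_{r'}$ into a far part, $|r-r'|\ge2$, and a near part.

For the far part we decouple by random subsets, as in \cite[Section 6.1]{V}. Take i.i.d.\ fair bits $\theta_r$, independent of everything else. Let $S$ be the union of the $I_r$ with $\theta_{r-1}=\theta_r=1$, and $S'$ the union of those with $\theta_{r-1}=\theta_r=0$. The far part equals
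\[
16\,\E_\theta\sum_{i\in S}\tX_i^{m'}\tau_i,\qquad\tau_i=\sum_{j\in S'}w_{i-j}\tX_j^m.
\]
For fixed $\theta$, the vector $(\tau_i)$ is independent of $(\tX_i^{m'})_{i\in S}$. By (a), $\max_i|\tau_i|\prec\sqrt b+y$. Applying (a) again, conditionally on $(\tau_i)$, shows that the far part is $\prec\sqrt n(\sqrt b+y)\lesssim n^{1-c}$.

The near part is $\sum_r\Xi_r$, where
\[
\Xi_r=\sum_{i\in I_r}\tX_i^{m'}\sum_{j\in I_{r-1}\cup I_r\cup I_{r+1}}w_{i-j}\tX_j^m.
\]
These variables are $3$-dependent. By (a), $\Xi_r\prec y(\sqrt b+y)\lesssim n^{1-c}$. By \eqref{L2}, $\E|\Xi_r|\lesssim m'\cdot(m')^{1/2-\ad}\sqrt{m'}\le m'$. Hence $\E\Xi_r^2\lesssim m'n^{1-c}$, with a smaller $c$. Rosenthal's inequality gives $\|\sum_r(\Xi_r-\E\Xi_r)\|_q\lesssim n^{1-c/2}$ for all large $q$. Summing over $m,m'$ proves (b).

(c) The first claim follows from (a) and $K\asymp y^2$. By \eqref{L2} and \eqref{trunc}, $\sigma\sqrt n\,V_r$ differs from $\sum_{(r-1)K<k\le rK}X_k$ by $O(\sqrt Kn^{-c})$ in $L^2$. Together with \eqref{covdecay} and $NK/n=1+O(1/N)$, this gives the covariances.

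Finally, compare $\sum_{j\le k}\tX_j$ with $\sigma\sqrt n\sum_{r\le k/K}V_r$. By (a), the scales $m>m_0$ contribute $\prec\sqrt n\,m_0^{1-\ad}+y$. The omitted initial segments contribute $\prec\sqrt{Nm_0}+y$, and the incomplete last segment contributes $\prec\sqrt K$. All three are $\prec n^{1/2-c}$. As $|k/n-\lfloor k/K\rfloor/N|\lesssim1/N$, the last claim follows.
\end{proof}

For $\J\subset\{1,\dots,N\}$, let $\tB(\J)$ be $\tB$ with $V_r$ replaced by zero for $r\notin\J$. Let $\B$ denote the supremum of the absolute value of a Brownian bridge.

\begin{lem}\label{tails}
The following hold for $v>0$, up to additive errors that are $O(n^{-q})$ for every $q$.
\begin{itemize}
\item[(a)] $P(\B>v+n^{-c})\le P(\tB>v)\le P(\B>v-n^{-c})$.
\item[(b)] If $\J$ is an interval with $|\J|\le sN$, then $P(\tB(\J)>v+n^{-c})\le2e^{-v^2/(8s)}$.
\item[(c)] If $\J=\{1,\dots,(1-s)N\}$, then $P(\tB(\J)>v+n^{-c})\le2e^{-2(1+s)v^2}$.
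\end{itemize}
\end{lem}

\begin{proof}
By Skorokhod's embedding \cite[Appendix I]{HH}, we may write $\sum_{r\le j}V_r=W(t_1+\dots+t_j)$ with a Brownian motion $W$. The $t_r$ are independent, $\E t_r=\E V_r^2$, and $\|t_r\|_q\le C_q\|V_r\|_{2q}^2$. By Lemma \ref{tame}(c) and Rosenthal's inequality, $\max_j|t_1+\dots+t_j-j/N|\prec n^{-c}$. The modulus of continuity of $W$ then gives, w.o.p., $|\sum_{r\le Nt}V_r-W(t)|\le n^{-c}$ for all $t\in[0,1]$. This proves (a).

For (b), note that $\tB(\J)$ is at most twice the largest absolute partial sum within $\J$, and use $P(\sup_{t\le s}|W(t)|>v/2)\le2e^{-v^2/(8s)}$.

For (c), the relevant process is $W(t\wedge(1-s))-tW(1-s)$. Its absolute value decreases on $[1-s,1]$. On $[0,1-s]$ its covariance is $t\wedge t'-(1+s)tt'$. This is the covariance of $(1+s)^{-1/2}\beta((1+s)t)$ for a bridge $\beta$. Now use $P(\B>v)\le2e^{-2v^2}$.
\end{proof}

Since $u^2\lesssim\ell$, \eqref{kolm} and Lemma \ref{tails}(a) imply
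\begin{equation}\label{anti}
P(|\B-u|\le\iota_n)+P(|\tB-u|\le\iota_n)=o(1/d)\qquad\text{whenever }\iota_nu\to0.
\end{equation}

\subsection{The remainder is a single burst}

Put $H=(\sigma\sqrt n)^{-1}\sum_{k\le n}\hR_k^M$.

\begin{prop}\label{burst}
Fix $0<\delta<1$. Outside an event of probability $O(1/D_n)$,
\[
B\le(1+\delta)(\tB+\delta\sqrt\ell),\qquad\text{and on $\Omega_0$ also}\qquad|B-\tB|\le H+n^{-c}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the shape of $Z$.} Fix a block $I=(rm,(r+1)m]$. Let primes denote the effect of replacing all $\eps_j$, $j\in I^+$, by independent copies. For $1\le k\le n$ define
\[
\zeta_{I,k}=\begin{cases}0,&k\le(r-1)m,\\ \hR_k^{m/2},&(r-1)m<k\le(r+2)m,\\ |X_k-X_k'|\ind(A_I),&k>(r+2)m.\end{cases}
\]
Put also $\zeta_{0,k}=\hR_k^M$. We claim that, outside an event of probability $O(D_n^{-4/3})$,
\begin{equation}\label{shape}
\sum_{k\le n}(|Z_k|-\zeta_k)_+\lesssim n^{1/2-\nu},
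\end{equation}
where $\zeta=\zeta_0$ on $\Omega_0$, and $\zeta=\zeta_I$ for some block $I$ on $\Omega_0^c$.

On $\Omega_0$ we have $Z=R^M+\sum_m\E Y^m$ and $|\varsigma^M|_1\lesssim y$. So \eqref{shape} follows from \eqref{Rhat}.

Let $\Omega_I'$ be the event that the sequence resampled on $I^+$ has no bad block and satisfies $|(R^M)'|_1\le y$. By \eqref{bad} and Markov's inequality, its complement has probability $O(D_n^{-2/3})$. It is independent of $A_I$. Hence $\sum_IP(A_I\setminus\Omega_I')\lesssim D_n^{-4/3}$, and we discard these events.

On $\Omega_0^c$ let $I$ be a bad block of the smallest possible scale $m$. Then $\xi^{m'}=Y^{m'}$ for $m'<m$. Since $\Omega_I'$ occurs,
\begin{equation}\label{Rprime}
(R^{m/2})'=\sum_{m\le m'\le M}(Y^{m'})'+(R^M)'.
\end{equation}
Consequently
\[
Z=R^{m/2}-(R^{m/2})'+\sum_{m\le m'\le M}\bigl((Y^{m'})'-Y^{m'}\bigr)+(R^M)'+\sum_{m'\le M}\E Y^{m'}.
\]
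For each $m'\ge m$, resampling changes $Y^{m'}$ on at most three blocks. So all terms except $R^{m/2}-(R^{m/2})'$ have total $|\cdot|_1$-norm $O(y\ell)$.

That difference vanishes for $k\le(r-1)m$ and equals $X_k-X_k'$ for $k>(r+2)m$. On the remaining $3m$ indices, the absolute values of $(R^{m/2})'$ sum to $O(y\ell)$ by \eqref{Rprime}. Those of $\varsigma^{m/2}$ sum to $O(y)$, because no block of scale $m/2$ is bad. Now \eqref{Rhat} proves \eqref{shape}.

\emph{Step 2: the size of a burst.} We have
\begin{equation}\label{profile}
\|\zeta_{I,k}\|_p\lesssim\frac{v_m}m\Bigl(1+\frac{|k-rm|}m\Bigr)^{-\ad}.
\end{equation}
For $k\le(r+2)m$ this is \eqref{Rhat}. For larger $k$ apply Lemma \ref{rare} with $F=|X_k-X_k'|$, $J=I^+$, $A=A_I$ and $\lambda\asymp\ell$. The field $\G$ is generated by the other innovations and the copies. Here $\Delta_j(F)\lesssim(k-rm)^{-\ad}$, and $\|F\|_p\lesssim\sqrt m(k-rm)^{-\ad}$ by \eqref{burk}. Since $M\asymp n$, the sequence $\zeta_0$ also satisfies \eqref{profile}, with $m=M$ and $r=0$. We count it as one more block of scale $M$.

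Put $\theta=\min\{1,(\ad-1)/2\}$ and
\[
\Gamma_I=\frac1n\sum_{|i-j|\le b}\frac{|i-j|}b\,\zeta_{I,i}\zeta_{I,j}.
\]
Then \eqref{profile} gives
\begin{equation}\label{norms}
\bigl\||\zeta_I|_1\bigr\|_p\lesssim v_m,\qquad\|\Gamma_I\|_{p/2}\lesssim n^{-1}v_m^2\min\{m/b,b/m\}^\theta.
\end{equation}
For the second bound, use $|i-j|/b\le1$ if $m\ge b$. If $m<b$, use $\ad-\theta>1$ and
\[
\frac{|i-j|}b\le\Bigl(\frac mb\Bigr)^\theta\Bigl(1+\frac{|i-rm|}m\Bigr)^\theta\Bigl(1+\frac{|j-rm|}m\Bigr)^\theta.
\]

Next note that
\[
\frac nmv_m^p\lesssim nm^{-(\ad-1)p}+n\ell^{-p/2}m^\chi,\qquad\frac{(n\ell)^{p/2}}{D_n}=\max\{n,\ n^{1+\chi}\ell^{-p/2}\}.
\]
Summing over dyadic scales, we obtain
\begin{equation}\label{sums}
\sum_m\frac nmv_m^p\lesssim\frac{(n\ell)^{p/2}}{D_n},\qquad
\sum_m\frac nmv_m^p\min\{m/b,b/m\}^{\theta p/2}\lesssim\frac{n^{p/2}}{D_n}.
\end{equation}
In the first sum the series is geometric unless $\chi=0$, and then we use $\ell^{1-p/2}\le1$. In the second sum, the terms $nm^{-(\ad-1)p}$ contribute $O(n^{1-c})$. The other terms contribute $O(n\ell^{-p/2})$ if $\chi\le0$, and $O(n^{1+\chi-c})$ if $\chi>0$. Here $0<\bd<1$ is used.

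Fix $\delta'>0$. By \eqref{norms}, \eqref{sums} and Markov's inequality, outside an event of probability $O(1/D_n)$,
\begin{equation}\label{small}
\max_I|\zeta_I|_1\le\delta'\sqrt{n\ell},\qquad\max_I\Gamma_I\le\delta'.
\end{equation}
Moreover, \eqref{Rhat} and \eqref{sums} give
\begin{equation}\label{top}
\|\hR_k^M\|_p\lesssim(\ell/n)^{1/2}D_n^{-1/p}.
\end{equation}
So, outside another event of probability $O(1/D_n)$,
\begin{equation}\label{topQ}
\frac1n\sum_{|i-j|\le b}\zeta_{0,i}\zeta_{0,j}\le\frac{b\ell}n.
\end{equation}

\emph{Step 3: the variance estimate.} By \eqref{shape} and \eqref{small}, $|Z|_1\lesssim\delta'\sqrt{n\ell}$. Lemma \ref{tame}(a) gives, w.o.p.,
\[
|Q(\tX,Z)|\le\frac{|Z|_1}n\max_j\Bigl|\sum_iw_{i-j}\tX_i\Bigr|\lesssim n^{-c}.
\]
Subtracting the sample mean changes $Q(X)$ by $-2\overline X\,Q(X,\ind)+\overline X^2Q(\ind)$, where $\ind$ is the vector of ones. Both $n\overline X$ and $(n/b)Q(X,\ind)$ are linear forms in $X=\tX+Z$ with bounded coefficients, and $|Q(\ind)|\lesssim b$. So this change is $O(bn^{-1+\iota})$ w.o.p., for any $\iota>0$. With Lemma \ref{tame}(b), we get
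\[
\widehat\sigma^2=\sigma^2+Q(Z)+O(n^{-c}).
\]

Bartlett's weights $(1-|k|/b)_+$ are positive semidefinite, and they differ from $w_k$ by at most $C(|k|/b)\ind(|k|\le b)$. Therefore, by \eqref{shape} and \eqref{small},
\[
Q(Z)\ge-\frac Cn\sum_{|i-j|\le b}\frac{|i-j|}b|Z_i||Z_j|\ge-C\delta'-O(n^{-c}).
\]
On $\Omega_0$, \eqref{shape} and \eqref{topQ} give the stronger bound $|Q(Z)|\lesssim n^{-c}$.

Finally, $|\mathcal C(X)-\mathcal C(\tX)|\le|Z|_1$, and on $\Omega_0$ this is at most $\sigma\sqrt nH+O(n^{1/2-\nu})$. Since $\tB\prec1$, both assertions follow from Lemma \ref{tame}(c) and (T2) when $\delta'$ is small enough.
\end{proof}

\subsection{Exceedances in one coordinate}

\begin{prop}\label{onecoord}
For fixed $x$, uniformly in the coordinate, $P\bigl(\{B>u\}\,\triangle\,\{\tB>u\}\bigr)=o(1/d)$.
\end{prop}

\begin{proof}
The exceptional event of Proposition \ref{burst} has probability $o(1/d)$, and we discard it.

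Suppose first that $d\le D_n^{1/2}$. By \eqref{bad} and \eqref{top}, both $\Omega_0^c$ and $\{H>n^{-c}\}$ have probability $O(D_n^{-2/3})=o(1/d)$, for small $c$. The claim follows from \eqref{anti}. From now on let $d>D_n^{1/2}$, so that $\dd^*\ell/5\le u^2\lesssim\ell$.

\emph{Step 1: some block is bad.} For small $\delta$, Proposition \ref{burst} shows that the symmetric difference is contained in $\{\tB>0.95u\}$. Let $\J_I$ consist of those $r$ for which $((r-1)K,rK]$ meets $I^+$. It is an interval with $|\J_I|\le3\eta N$. By Lemma \ref{tails}(b), we can fix $\eta=\eta(p,\ad)$ so small that
\[
P(\tB(\J_I)>0.05u)\lesssim n^{-2}D_n^{-1}.
\]
The variable $\tB(\J_I^c)$ is independent of $A_I$, and $|\tB-\tB(\J_I^c)|\le\tB(\J_I)$. There are $O(n)$ blocks. Hence, by \eqref{bad} and Lemma \ref{tails}(a),
\begin{align*}
P(\Omega_0^c,\ \tB>0.95u)&\le\sum_IP(A_I)\,P(\tB(\J_I^c)>0.9u)+o(1/d)\\
&\lesssim D_n^{-2/3}P(\tB>0.85u)+o(1/d)\lesssim D_n^{-2/3}d^{-0.7}+o(1/d)=o(1/d).
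\end{align*}

\emph{Step 2: no block is bad.} It remains to show that
\begin{equation}\label{goal}
P(|\tB-u|\le H+n^{-c})=o(1/d).
\end{equation}
The variables $H$ and $\tB$ may be strongly dependent. The idea is that the part of $H$ accumulated early cannot anticipate the later innovations, while the part accumulated late is small. Put
\[
H(s)=\frac1{\sigma\sqrt n}\sum_{(1-s)n<k\le n}\hR_k^M,\qquad H^*=\sup_{1/n\le s\le1}\frac{H(s)}s.
\]
The sequence $(\hR_k^M)_k$ is stationary. The $L^p$ maximal ergodic inequality and \eqref{top} give $\|H^*\|_p\lesssim uD_n^{-1/p}$. Let $\kappa=(d/D_n)^{1/(2p)}$, which tends to zero. Then
\begin{equation}\label{Hstar}
P(H^*>t\kappa u)\lesssim t^{-p}\kappa^p/d,\qquad t>0.
\end{equation}
In particular we may assume $H^*\le\kappa u$.

Let $s_j=2^j/u^2$ for $0\le j\le j^*$, where $j^*$ is the last index with $s_j\le1/4$. Let $s_{j^*+1}=1$, so that always $s_{j+1}\le8s_j$. Define
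\[
E_j=\{H(s_{j+1})-H(s_j)>\kappa2^{-j}/u\},\qquad0\le j\le j^*.
\]
This event implies $H^*>\kappa u4^{-j}/8$. So $P(E_j)\lesssim4^{jp}\kappa^p/d$ by \eqref{Hstar}.

If no $E_j$ occurs, then $H\le H(s_0)+2\kappa/u\le3\kappa/u$, and \eqref{anti} applies. Otherwise let $j$ be the largest index for which $E_j$ occurs. Then $H\le H(s_{j+1})+2\kappa/u\le10\kappa us_j$. For large $n$, the event in \eqref{goal} therefore forces $\tB>u(1-s_j/8)$.

Let $\J_j=\{r:(r-1)K\ge(1-s_j)n\}$, so that $|\J_j|/N=s_j+O(1/N)$. The event $E_j$ depends only on innovations up to time $(1-s_j)n$. Hence it is independent of $\tB(\J_j)$. We have $(1+s)(1-s/4)^2\ge1+s/4$ for $s\le1/4$, and $u^2s_j=2^j\lesssim\ell$. So Lemma \ref{tails}(b) and (c) give
\[
P\bigl(\tB(\J_j)>us_j/8\bigr)\lesssim e^{-c2^j},\qquad P\bigl(\tB(\J_j^c)>u(1-s_j/4)\bigr)\lesssim d^{-1}e^{-c2^j}.
\]
Since $\tB\le\tB(\J_j)+\tB(\J_j^c)$, it follows that
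\begin{align*}
P\bigl(E_j,\ \tB>u(1-s_j/8)\bigr)&\lesssim P(E_j)e^{-c2^j}+\min\bigl\{P(E_j),\ d^{-1}e^{-c2^j}\bigr\}\\
&\lesssim d^{-1}\kappa^{p/2}4^{jp}e^{-c2^j/2}.
\end{align*}
The sum over $j$ is $O(\kappa^{p/2}/d)=o(1/d)$. This proves \eqref{goal}.
\end{proof}

\subsection{Proofs of the theorems}\label{final}

\begin{proof}[Proof of Theorem \ref{univ}]
By Proposition \ref{onecoord} and a union bound, we may replace $T_d$ in \eqref{approx} by $\max_h\tB_h$. This is the maximum of $2d(N+1)$ linear forms in the independent vectors $\mathbf V_r=(V_{r,h})_{h\le d}$. Each form involves one coordinate of each $\mathbf V_r$, with a coefficient of modulus at most one.

We use Lindeberg's method with the smooth maximum, as in \cite{CCK}. Replace the maximum of the forms $L_a$ by $F=\ell^{-3}\log\sum_a\exp(\ell^3L_a)$, at a cost of $O(\ell^{-2})$. Let $f=\psi(\ell^2(F-v))$, where $\psi$ is a fixed smooth step function and $v\in\mathbb R$. For each $r$, the absolute values of all second and third partial derivatives of $f$ in the coordinates of $\mathbf V_r$ sum to $O(\ell^C)$.

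Exchange the $\mathbf V_r$ one at a time for independent centered Gaussian vectors with covariance $(\rho_{i,j}/N)$. By Taylor's formula and Lemma \ref{tame}(c), each exchange changes $\E f$ by
\[
O\bigl(\ell^C(n^{-c}N^{-1}+n^\iota N^{-3/2})\bigr),
\]
for any $\iota>0$. The total is $o(1)$, uniformly in $v$.

For the Gaussian vectors, the maximum of the forms has the law of $\max_{h,j}|\beta_h(j/N)|$. W.o.p.\ this is within $n^{-c}$ of $\max_h\B_h$. By \eqref{anti} and a union bound, $P(|\max_h\B_h-u|\le C\ell^{-2})\to0$. Taking $v=u\pm C\ell^{-2}$ proves \eqref{approx}.

The Gaussian correlation inequality \cite{R} states that a centered Gaussian measure $\mu$ satisfies $\mu(A\cap A')\ge\mu(A)\mu(A')$ for symmetric convex sets $A,A'$. Applying it on finite time grids and passing to the limit gives $P(\max_h\B_h\le u)\ge\prod_hP(\B_h\le u)$. The product tends to $\exp(-e^{-x})$ by \eqref{kolm}.
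\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Theorem \ref{univ} and \eqref{kolm}, it suffices to show that $P(\max_{h\in\mathcal I_d}\B_h\le u)\to\exp(-e^{-x})$. We follow the normal comparison method \cite{Ber}, with hypercontractivity in place of the bivariate normal density.

Fix $0<\kappa<1$ and $v\in\{u-\kappa/u,u\}$. Let $\psi$ equal $1$ on $(-\infty,v]$, equal $0$ on $[v+\kappa/u,\infty)$, and be linear in between. For a finite grid $\mathcal T\subset(0,1)$ put
\[
\Psi=\prod_{h\in\mathcal I_d}\psi\Bigl(\max_{t\in\mathcal T}|\beta_h(t)|\Bigr).
\]
Let $P_s$ and $\E_s$ refer to bridges with correlations $s\rho_{i,j}$ for $i\ne j$. For $0<s<1$ their values on the grid have a nondegenerate law, and Gaussian integration by parts gives
\[
\frac{\partial}{\partial s}\E_s\Psi=\sum_{i<j}\rho_{i,j}\sum_{t,t'\in\mathcal T}(t\wedge t'-tt')\,\E_s\frac{\partial^2\Psi}{\partial\beta_i(t)\,\partial\beta_j(t')}.
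\]
Each factor of $\Psi$ is Lipschitz and is differentiated at most once. The partial derivatives of the $h$th factor have absolute sum at most $(u/\kappa)\ind(\B_h\ge v)$. Hence
\[
\Bigl|\frac{\partial}{\partial s}\E_s\Psi\Bigr|\le\frac{u^2}{\kappa^2}\sum_{i<j}|\rho_{i,j}|\,P_s(\B_i\ge v,\ \B_j\ge v).
\]

Nelson's hypercontractive inequality \cite{N} says that $\rho$-correlated copies $G,G'$ of a Gaussian vector satisfy $\E f(G)g(G')\le\|f(G)\|_{1+|\rho|}\|g(G')\|_{1+|\rho|}$, in any dimension. Therefore
\[
P_s(\B_i\ge v,\ \B_j\ge v)\le P(\B\ge v)^{2/(1+|\rho_{i,j}|)}\lesssim d^{-2/(1+|\rho_{i,j}|)}.
\]
By \eqref{berman}, $\E_1\Psi-\E_0\Psi\to0$, uniformly in the grid. We may thus replace the grid maxima by the $\B_h$.

The two choices of $v$ bracket the indicator of $\{\max_{h\in\mathcal I_d}\B_h\le u\}$. Under $P_0$ the bridges are independent. So, by \eqref{kolm}, every limit point of $P(\max_{h\in\mathcal I_d}\B_h\le u)$ lies between $\exp(-e^{-x+4\kappa})$ and $\exp(-e^{-x-4\kappa})$. Letting $\kappa\to0$ completes the proof.
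\end{proof}

\end{document}
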